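\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{utheorem}{Theorem}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\mar}{\operatorname{mar}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}

\title{Products of integer matrices and magic squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the solutions of $A_1\cdots A_k=B_1\cdots B_k$ in nonsingular
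$n\times n$ integer matrices with entries bounded by $H$. For all
$n,k\geq 2$ their number is asymptotic to a constant multiple of
$H^{kn^2}(n\log H)^{(k-1)^2}$. The constant is the product of an
arithmetic factor, a real density and the relative volume of the
Birkhoff polytope. With singular matrices allowed, we determine the
power of $H$ for $k=2$ and the asymptotics for $k\geq 3$. This settles
a problem of Afifurrahman.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The mean square of the divisor function}

Let $d_{k,H}(c)$ be the number of ways of writing $c$ as an ordered
product of $k$ positive integers not exceeding $H$. Then
$\sum_c d_{k,H}(c)^2$ counts the solutions of
\begin{equation}\label{e:scalar}
a_1\cdots a_k=b_1\cdots b_k
\end{equation}
with $1\leq a_i,b_j\leq H$. This count gives the diagonal term in the
$2k$-th moment of a character sum. For $k=2$, Ayyad, Cochrane and Zheng
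\cite{ACZ} showed in 1996 that
$$\sum_c d_{2,H}(c)^2\sim \frac{12}{\pi^2}H^2\log H.$$
Estimates for general $k$ were given by Granville and Soundararajan
\cite{GS}. In 2015 Harper, Nikeghbali and Radziwi{\l}{\l} \cite{HNR},
and independently Heap and Lindqvist \cite{HL}, proved that
\begin{equation}\label{e:hnr}
\sum_c d_{k,H}(c)^2\sim \binom{2k-2}{k-1}\alpha_k\beta_k\,
H^k(\log H)^{(k-1)^2}.
\end{equation}
Here $\beta_k$ is described below and, with $d_k$ the usual $k$-fold
divisor function,
$$\alpha_k=\prod_p\Bigl(1-\frac1p\Bigr)^{k^2}
\sum_{j\geq0}\frac{d_k(p^j)^2}{p^j}.$$

\subsection{Magic squares}

A magic square of order $k$ and line sum $t$ is a $k\times k$ matrix of
nonnegative integers all of whose rows and columns add up to $t$. Their
number is a polynomial in $t$ of degree $(k-1)^2$ (Stanley \cite{St}),
and $\beta_k$ is its leading coefficient; thus $\beta_2=1$ and
$\beta_3=\frac18$. Equivalently, $\beta_k$ is the volume of the
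Birkhoff polytope of doubly stochastic matrices $(x_{ij})$, measured in
the coordinates $x_{ij}$ with $i,j<k$.

Magic squares enter \eqref{e:hnr} because every solution of
\eqref{e:scalar} has the form
\begin{equation}\label{e:param}
a_i=\prod_j m_{ij},\qquad b_j=\prod_i m_{ij}
\end{equation}
with positive integers $m_{ij}$; see Vaughan and Wooley \cite{VW}. For
most solutions all line sums of $(\log m_{ij})$ are close to $\log H$.

\subsection{The divisor function for matrices}

Fix $n,k\geq2$. Write $\|A\|$ for the largest absolute value of an
entry of $A$, and $\cM(H)$ for the set of $n\times n$ integer matrices
with $\|A\|\leq H$.

\begin{definition}
For an $n\times n$ integer matrix $C$, let $d_{k,H}(C)$ be the number
of tuples in $\cM(H)^k$ with $A_1\cdots A_k=C$. Put
$$E_k^*(H)=\sum_{\det C\neq0}d_{k,H}(C)^2,\qquad
E_k(H)=\sum_{C}d_{k,H}(C)^2.$$
\end{definition}

Thus $E_k(H)$ counts the solutions in $\cM(H)$ of
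\begin{equation}\label{e:matrix}
A_1\cdots A_k=B_1\cdots B_k,
\end{equation}
and $E_k^*(H)$ counts the solutions in nonsingular matrices.
Afifurrahman \cite{Af} obtained the bounds
\begin{equation}\label{e:af}
H^{kn^2}\ll E_k^*(H)\ll H^{(2k-1)n^2-(k-1)n+\epsilon},
\end{equation}
$$E_k(H)\gg H^{2(k-1)n^2},\qquad E_2(H)\ll H^{3n^2-n+\epsilon},$$
and raised the problem of narrowing the gaps between the upper and
lower bounds. More recently Browning, Kalinin, Ostafe, Schindler and
Wurzinger \cite{BKOSW} studied $d_{2,H}(C)$ for individual matrices
$C$, and found in particular an asymptotic formula for $C=0$.

For $k=2$ the equation \eqref{e:matrix} is bilinear, and the geometry
of numbers applies to it directly (see Lemma \ref{l:two}). For
$k\geq3$ this is no longer the case. Nor can \eqref{e:param} be used as
it stands, since the factors do not commute.

\subsection{Products of matrices and magic squares}

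For a sublattice $L\subseteq\Z^n$ of finite index, let $d_k(L)$ be the
number of chains of lattices
$\Z^n=L_0\supseteq L_1\supseteq\dots\supseteq L_k=L$. Put
$Z_n=\zeta(2)\zeta(3)\cdots\zeta(n)$ and
\begin{equation}\label{e:alpha}
\alpha_{n,k}=Z_n^{1-2k}\prod_p\Bigl(1-\frac1p\Bigr)^{k^2}
\sum_{j\geq0}\ \sum_{[\Z^n:L]=p^j}\frac{d_k(L)^2}{p^{jn}}.
\end{equation}
Let $\rho(X)\,dX$ be the image of Lebesgue measure on $[-1,1]^{kn^2}$
under the map $(A_1,\dots,A_k)\mapsto A_1\cdots A_k$, and put
\begin{equation}\label{e:sigma}
\sigma_{n,k}=\int_{\R^{n\times n}}\rho(X)^2\,dX.
\end{equation}
Our main result shows that the lower bound in \eqref{e:af} has the
right power of $H$, and that the power of the logarithm is the same as
in the commutative case.

\begin{theorem}\label{t:main}
Let $n,k\geq2$. Then $\alpha_{n,k}$ and $\sigma_{n,k}$ are finite and
positive, and as $H\to\infty$
$$E_k^*(H)=\alpha_{n,k}\,\beta_k\,\sigma_{n,k}\,
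H^{kn^2}(n\log H)^{(k-1)^2}
\left(1+O\Bigl(\frac{\log\log H}{\log H}\Bigr)\right).$$
\end{theorem}

For $n=1$ one has $\alpha_{1,k}=\alpha_k$ and
$\sigma_{1,k}=2^{2k-1}\binom{2k-2}{k-1}$. The main term then agrees
with \eqref{e:hnr}, the power of $2$ accounting for the signs.

When singular matrices are allowed and $k\geq3$, almost all solutions
of \eqref{e:matrix} have both sides equal to zero.

\begin{theorem}\label{t:sing}
Let $n\geq2$. Then $E_2(H)=H^{2n^2+o(1)}$. For $k\geq3$,
$$E_k(H)=d_{k,H}(0)^2+O\bigl(H^{2(k-1)n^2-1+\epsilon}\bigr)
\sim z_{n,k}^2\,H^{2(k-1)n^2},$$
where $z_{n,k}>0$ is given by \eqref{e:z}.
\end{theorem}

To prove Theorem \ref{t:main} we sort the solutions of \eqref{e:matrix}
by their determinants, which satisfy \eqref{e:scalar}. In section
\ref{s:magic} we evaluate weighted sums over the solutions of
\eqref{e:scalar}, and show that for almost all of them each pair
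$a_i,b_j$ shares a large prime which divides none of the other
variables. In section \ref{s:proof} we attach to a solution of
\eqref{e:matrix} a $2k$-gon of lattices. Each shared prime cuts the
$2k$-gon into two arcs, and a spectral gap makes the two arcs nearly
independent. Theorem \ref{t:sing} is proved in section \ref{s:gen}.
Implied constants may depend on $n$, $k$ and $\epsilon$.

\section{Multiplicative magic squares}\label{s:magic}

Put $\kappa=(k-1)^2$. Let $\cD$ be the set of solutions
$$\bc=(c_1,\dots,c_{2k})=(a_1,\dots,a_k,b_1,\dots,b_k)$$
of \eqref{e:scalar} in positive integers, and let $D=D(\bc)$ be the
common value of the two sides. The set $\cD$ is closed under
coordinatewise multiplication.

\begin{definition}
A prime $p$ has \emph{type} $(i,j)$ for $\bc$ if $p\mid a_i$,
$p\mid b_j$ and $p^2\nmid D$. We call $\bc$ \emph{$P$-generic} if for
every $(i,j)$ there is a prime $p>P$ of type $(i,j)$.

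A function $w:\cD\to[0,\infty)$ is \emph{admissible} if
$w(\bc\bc')=w(\bc)w(\bc')$ whenever $D(\bc)$ and $D(\bc')$ are coprime,
$w(\bc)\ll_\epsilon D^\epsilon$, and $w(\bc)=1+O(1/p)$ when $D=p$ is
prime. For such $w$ we put
$$\mathfrak S(w)=\prod_p\Bigl(1-\frac1p\Bigr)^{k^2}
\sum_{j\geq0}\ \sum_{D(\bc)=p^j}\frac{w(\bc)}{p^j}.$$
\end{definition}

Let $\cV$ be the hyperplane of those $\xi\in\R^{2k}$ for which
$\xi_1+\dots+\xi_k=\xi_{k+1}+\dots+\xi_{2k}$, and write $s(\xi)$ for
this common sum. We put $|\xi|=\max_e|\xi_e|$ and
$d\xi=d\xi_1\cdots d\xi_{2k-1}$. Logarithms of vectors, inequalities
between vectors, and the addition of a scalar to a vector are
understood coordinatewise.

\begin{proposition}\label{p:sum}
Let $w$ be admissible and let $\ell\geq3$.

(a) For $P\geq2$,
$$\sum_{\bc\ \text{not $P$-generic}}\frac{w(\bc)}{D}\,
e^{-|\log\bc-\ell|/3}\ll_w \ell^{\kappa-1}\log P.$$

(b) Let $I:\cV\to[0,\infty)$ be measurable and nonincreasing, and
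suppose that $\phi(\xi)=e^{ns(\xi)}I(\xi)$ satisfies
$\phi(\xi)\ll e^{-|\xi|/3}$. Then
$$\sum_{\bc\in\cD}\frac{w(\bc)}{D}\,\phi(\log\bc-\ell)
=\mathfrak S(w)\,\beta_k\,\ell^{\kappa}\int_{\cV}\phi(\xi)\,d\xi
+O_{w,\phi}(\ell^{\kappa-1}\log\ell).$$
\end{proposition}

\begin{proof}
We use the factorization by which Conrey and Gamburd \cite{CG} treated
the case $w=1$:
\begin{equation}\label{e:euler}
\sum_{\bc\in\cD}\frac{w(\bc)}{D\prod_i a_i^{u_i}\prod_j b_j^{v_j}}
=\prod_{i,j}\zeta(1+u_i+v_j)
\sum_{\bc\in\cD}\frac{g(\bc)}{D\prod_i a_i^{u_i}\prod_j b_j^{v_j}}.
\end{equation}
This identity of formal Dirichlet series defines a multiplicative
function $g$ on $\cD$. Comparing Euler factors, we find $g\ll1/p$ when
$D=p$, and $g\ll_\epsilon p^{j\epsilon}$ when $D=p^j$. There are at
most $(j+1)^{2k}$ elements of $\cD$ with $D=p^j$, and so
\begin{equation}\label{e:g}
\sum_{\bc}\frac{|g(\bc)|}{D^{3/4}}\ll1,\qquad
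\sum_{\bc}\frac{g(\bc)}{D}=\mathfrak S(w).
\end{equation}
For a real $k\times k$ matrix $x$, let $\mar x\in\cV$ be the vector of
its row and column sums. By \eqref{e:euler}, for a function $f$ on
$\cV$ with $f(\xi)\ll e^{-|\xi|/3}$,
\begin{equation}\label{e:conv}
\sum_{\bc}\frac{w(\bc)}{D}f(\log\bc-\ell)
=\sum_{\bc}\frac{g(\bc)}{D}\,\Sigma_f(\log\bc),
\end{equation}
where
$$\Sigma_f(\eta)=\sum_{m}
\frac{f\bigl(\mar(\log m_{ij})+\eta-\ell\bigr)}{\prod_{i,j}m_{ij}}$$
and $m$ runs over $k\times k$ matrices of positive integers. Absolute
convergence follows from \eqref{e:g} and \eqref{e:crude} below.

Suppose that $\mar(\log m_{ij})$ is confined to a unit cube contained
in $(-\infty,R]^{2k}$, where $R\geq1$. The $\kappa$ entries with
$i,j<k$ are at most $e^R$. Once they are fixed, each remaining entry in
turn is confined to an interval $[y,ey]$, on which $\sum 1/m\leq2$.
Hence the sum of $1/\prod m_{ij}$ is $O(R^\kappa)$. Summing over unit
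cubes gives
\begin{equation}\label{e:crude}
\Sigma_f(\eta)\ll\ell^\kappa\qquad\text{uniformly for }\eta\geq0.
\end{equation}
If one specified entry is restricted to a set $\mathcal N$, we may
assume by symmetry that it is $m_{11}$, and the same argument gives the
bound
\begin{equation}\label{e:restricted}
O\Bigl(\ell^{\kappa-1}\sum_{m\in\mathcal N}\frac1m\Bigr).
\end{equation}

(a) Fix a type $(i,j)$. Let $w'(\bc)=w(\bc)$ if no prime $p>P$ has this
type, and $w'(\bc)=0$ otherwise. Then $w'$ is multiplicative. It
satisfies \eqref{e:euler} with the Euler product of
$\zeta(1+u_i+v_j)$ truncated to $p\leq P$, and with a function $g'$
which obeys the same bounds at prime powers as $g$, uniformly in $P$.
So \eqref{e:conv} holds for $w'$ and $g'$, with $m_{ij}$ restricted to
integers free of primes above $P$. The sum of the reciprocals of these
integers is $O(\log P)$. Now apply \eqref{e:restricted} and sum over
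the $k^2$ types.

(b) By \eqref{e:g} and \eqref{e:conv} it is enough to show, for
$\eta\in\cV$ with $\eta\geq0$, that
\begin{equation}\label{e:claim}
\Sigma_\phi(\eta)=\beta_k\ell^\kappa\int_\cV\phi
+O\bigl(\ell^{\kappa-1}(|\eta|+\log\ell)\bigr).
\end{equation}
By \eqref{e:crude} we may assume $|\eta|\leq\ell$. By
\eqref{e:restricted} we may discard the matrices having an entry at
most $\ell_0=\lceil\ell\rceil$. For an integer $m>\ell_0$, the interval
$[\log(m-1),\log m]$ has length $(1+O(1/\ell))/m$, and this length is
at most $1/\ell$. Since $I$ is nonincreasing, what remains of
$\Sigma_\phi(\eta)$ lies, up to factors $1+O(1/\ell)$, between
$\mathcal I(\eta+k/\ell)$ and $\mathcal I(\eta)$, where
$$\mathcal I(\eta)=\int_{x_{ij}\geq\log\ell_0}\phi(\mar x+\eta-\ell)\,dx
=\int_\cV\phi(\xi)\,V(\ell+\xi-\eta-k\log\ell_0)\,d\xi.$$
Here $V(\mu)$ is the volume of $\{x\geq0:\mar x=\mu\}$ in the
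coordinates $x_{ij}$, $i,j<k$.

Given $\theta\in\cV$, choose a real matrix $y$ with $\mar y=\theta$ and
$\|y\|\ll|\theta|$. Then $V(\ell+\theta)$ is the volume of the set of
$x\geq-y$ with all line sums equal to $\ell$. Replacing the condition
$x\geq-y$ by $x_{ij}\geq\pm\|y\|$, we see that it lies between the two
numbers $\beta_k\max(\ell\mp k\|y\|,0)^\kappa$. Therefore
$$V(\ell+\theta)=\beta_k\ell^\kappa
+O\bigl(|\theta|(\ell+|\theta|)^{\kappa-1}\bigr).$$
Inserting this in $\mathcal I$ and using the decay of $\phi$, we obtain
\eqref{e:claim}.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

\subsection{Polygons of lattices}

Let $G=\SL_n(\R)$ and $\Gamma=\SL_n(\Z)$. We normalize Haar measure on
$G$ by
\begin{equation}\label{e:haar}
\frac{dX}{(\det X)^n}=dt\,dg\qquad(X=e^{t/n}g),
\end{equation}
so that $\vol(\Gamma\backslash G)=Z_n$ by Minkowski's formula
\cite{Si}. In this section vectors are rows. For a lattice $L=\Z^nX$
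with $\det X>0$, put $[L]=\Gamma X/(\det X)^{1/n}\in\Gamma\backslash G$.

We renumber the variables so that the equation reads
$A_k\cdots A_1=B_k\cdots B_1$. Consider the $2k$-gon formed by two
directed paths
$$o=v_0\to v_1\to\dots\to v_k,\qquad
o=v'_0\to v'_1\to\dots\to v'_k=v_k.$$
Number the edges of the first path $1,\dots,k$ and those of the second
$k+1,\dots,2k$. Write $e^-$ and $e^+$ for the initial and final
vertices of the edge $e$. Passing to partial products, a nonsingular
solution is the same thing as a family of invertible matrices $X_v$,
indexed by the vertices, with $X_o=1$ and
$X_{e^+}X_{e^-}^{-1}\in\cM(H)$ for all $e$.

For $v\neq o$ we may change the sign of the first row of $X_v$ without
affecting these conditions. Hence
\begin{equation}\label{e:signs}
E_k^*(H)=2^{2k-1}\sum_{\bc\in\cD}N(\bc),
\end{equation}
where $N(\bc)$ counts the solutions with $\det A_i=a_i$ and
$\det B_j=b_j$.

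Let $\cP(\bc)$ be the set of families of lattices $(L_v)$ with
$L_o=\Z^n$ in which $L_{e^+}$ is a sublattice of index $c_e$ in
$L_{e^-}$, for every $e$. Let $\chi_T$ be the indicator function of
$\{g\in G:\|g\|\leq T\}$. For $\xi\in\cV$ put $T_e=\exp(-\xi_e/n)$,
and for $\mathbf g=(g_v)\in G^{2k}$ put
$$\Phi_\xi(\mathbf g)=\prod_e\chi_{T_e}(g_{e^+}g_{e^-}^{-1}).$$
This function is unchanged when all the $g_v$ are multiplied on the
right by the same element. From now on $\ell=n\log H$. Grouping the
solutions according to the lattices $L_v=\Z^nX_v$, we get
\begin{equation}\label{e:N}
N(\bc)=\sum_{(L_v)\in\cP(\bc)}\ \sum_{\mathbf x}\Phi_\xi(\mathbf x),
\qquad \xi=\log\bc-\ell,
\end{equation}
where $x_o=1$ and $x_v$ runs over the coset $[L_v]$ for $v\neq o$. We
shall compare the inner sum with
$$I(\xi)=\int\Phi_\xi(\mathbf g)\,d\mathbf g,\qquad
g_o=1,\quad d\mathbf g=\prod_{v\neq o}dg_v.$$
The function $I$ is nonincreasing. We put
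$$\phi(\xi)=e^{ns(\xi)}I(\xi),\qquad w_1(\bc)=|\cP(\bc)|/D^{n-1}.$$

\subsection{An upper bound}

\begin{proposition}\label{p:upper}
(a) We have $\phi(\xi)\ll e^{-|\xi|/3}$.

(b) The function $w_1$ is admissible.

(c) There is an admissible function $w_2$, independent of $H$, such
that
$$N(\bc)\ll H^{kn^2}\,\frac{w_2(\bc)}{D}\,e^{-|\log\bc-\ell|/3}.$$
\end{proposition}

We use Schur's test: a kernel $K(y,x)\geq0$ defines an operator on
$L^2$ of norm at most $\sqrt{C_1C_2}$ if, for some positive function
$f$,
$$\int K(y,x)f(y)\,dy\leq C_1f(x),\qquad
\int K(y,x)f(x)\,dx\leq C_2f(y).$$
The test functions come from the square root of the modular character
of the triangular group, as in the method of Herz \cite{He}.

A real matrix with positive determinant can be written uniquely as
$X=OS$, with $O\in\SO(n)$ and $S$ upper triangular with positive
diagonal $t_1,\dots,t_n$. Put
$$\omega_\infty(X)=\prod_i t_i^{\,i-(n+1)/2}.$$
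This function is invariant under positive scalars and under $\SO(n)$ on
the left. It satisfies
$\omega_\infty(XS')=\omega_\infty(X)\omega_\infty(S')$ for upper
triangular $S'$ with positive diagonal. Since $t_1\cdots t_j$ is the
volume spanned by the first $j$ columns of $X$, we have
$\omega_\infty(hX)\asymp\omega_\infty(X)$ for $h$ in a fixed compact
subset of $G$.

Every $g\in G$ has $\|g\|\geq1/n$. Accordingly we put $\lambda(T)=0$
for $T<1/n$, and otherwise
$$\lambda(T)=T^{n(n-1)/2}\log^{n-1}(2+T).$$
We note that
\begin{equation}\label{e:decay}
e^{ns(\xi)}\prod_e\lambda(T_e)\ll e^{-|\xi|/3},
\end{equation}
because the left side vanishes unless $\xi\leq n\log n$, and is
$O\bigl(\prod_e\exp(\xi_e/2)(1+|\xi_e|)^{n-1}\bigr)$.

\begin{lemma}\label{l:real}
For either sign, uniformly in $T>0$, in $x\in G$ and in $X$,
$$\int_{\|g^{\pm1}\|\leq T}\omega_\infty(gX)\,dg
+\sum_{\substack{g\in\Gamma x\\ \|g^{\pm1}\|\leq T}}\omega_\infty(gX)
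\ll\lambda(T)\,\omega_\infty(X).$$
\end{lemma}

\begin{proof}
We may assume $T\geq1/n$. Fix a compact neighbourhood $U_0$ of $1$ in
$G$ with $U_0^{-1}U_0\cap\Gamma=\{1\}$. The sets $U_0g$, $g\in\Gamma x$,
are disjoint. So the sum is at most a constant times the integral, with
$T$ enlarged by a constant factor.

Let $\Omega$ be the set of real matrices with determinant in $[1,2]$
and Euclidean norm at most $2nT$. It is invariant under $\SO(n)$ on
both sides. By \eqref{e:haar} the integral is
$$\ll\int_\Omega\omega_\infty(W^{\pm1}X)\,dW
=\omega_\infty(X)\int_\Omega\omega_\infty(W^{\pm1})\,dW.$$
For the upper sign write $W=OS$, with Jacobian a constant times
$\prod t_i^{n-i}$. For the lower sign write $W=SO$, with Jacobian a
constant times $\prod t_i^{i-1}$. In both cases the product of the
Jacobian and $\omega_\infty(W^{\pm1})$ is a constant times
$(\det W)^{(n-1)/2}$. So the last integral is at most a constant times
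the Lebesgue measure of the set of admissible triangular matrices $S$,
namely those in $\Omega$ with positive diagonal. The entries above the
diagonal contribute $O(T^{n(n-1)/2})$. The diagonal, on which
$t_i\ll T$ and $1\leq\prod t_i\leq2$, contributes
$O(\log^{n-1}(2+T))$.
\end{proof}

There is an exact arithmetic counterpart of this lemma. A lattice
$\Lambda\subset\Q^n$ has the form $\Z^nS$ with $S$ upper triangular,
and the positive diagonal $t_1,\dots,t_n$ of $S$ is determined by
$\Lambda$. Put $\omega(\Lambda)=\prod t_i^{n-i}$. Then
\begin{equation}\label{e:hecke}
\begin{split}
\sum_{[\Lambda:\Lambda']=q}\omega(\Lambda')
&=q^{n-1}d_n(q)\,\omega(\Lambda),\\
\sum_{[\Lambda':\Lambda]=q}\omega(\Lambda')&=d_n(q)\,\omega(\Lambda).
\end{split}
\end{equation}
Indeed, the sublattices are $\Z^nAS$ and the superlattices are
$\Z^nA^{-1}S$, where $A$ runs over the upper triangular Hermite normal
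forms of determinant $q$ for row operations and for column operations
respectively. The number of these with diagonal $q_1,\dots,q_n$ is
$\prod q_i^{i-1}$ in the first case and $\prod q_i^{n-i}$ in the
second.

\begin{proof}[Proof of Proposition \ref{p:upper}]
(a) By Lemma \ref{l:real} and Schur's test, convolution with $\chi_T$
has norm $O(\lambda(T))$ on $L^2(G)$. Also
$\|\chi_T\|_2\ll\lambda(T)$, since $\chi_T\ll\chi_{CT}*1_{U_0}$ for a
suitable constant $C$. Hence
$$I(\xi)=\langle\chi_{T_k}*\dots*\chi_{T_1},\,
\chi_{T_{2k}}*\dots*\chi_{T_{k+1}}\rangle\ll\prod_e\lambda(T_e),$$
and we apply \eqref{e:decay}.

(b) Multiplicativity follows from the Chinese remainder theorem, and
$|\cP(\bc)|=(p^n-1)/(p-1)$ when $D=p$. Let $\mathcal T_q$ be the
operator on square-summable functions of lattices in $\Q^n$ which takes
the point mass at $\Lambda$ to the sum of the point masses at its
sublattices of index $q$. By \eqref{e:hecke} and Schur's test,
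$\|\mathcal T_q\|\leq q^{(n-1)/2}d_n(q)$. If $\mathbf 1_o$ is the point
mass at $\Z^n$, then
$$|\cP(\bc)|=\langle\mathcal T_{a_k}\cdots\mathcal T_{a_1}\mathbf 1_o,\,
\mathcal T_{b_k}\cdots\mathcal T_{b_1}\mathbf 1_o\rangle
\leq D^{n-1}\prod_e d_n(c_e).$$
Thus $w_1\ll D^\epsilon$.

(c) Let $\mathcal X_b$ be the set of all integer matrices of
determinant $b$. Let $a=a'q$, where $a'$ is squarefree and coprime to
$bq$, and put $T=Ha^{-1/n}$. Define
$\mathcal A_a:L^2(\mathcal X_b)\to L^2(\mathcal X_{ab})$ by
$$(\mathcal A_aF)(Y)=\sum_{\substack{A\in\mathcal X_a\cap\cM(H),\
X\in\mathcal X_b\\ AX=Y}}F(X).$$
We claim that
\begin{equation}\label{e:norm}
\|\mathcal A_a\|\ll\lambda(T)\,a^{(n-1)/2}\,d_n(q)
\prod_{p\mid a'}\Bigl(1-\frac1p\Bigr)^{-1/2}.
\end{equation}
Let $\Lambda_X$ be the lattice which agrees locally with $\Z^nX$ at the
primes dividing $q$, and with $\Z^n$ at all other primes. We apply
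Schur's test with $f(X)=\omega_\infty(X)\omega(\Lambda_X)$.

First fix $X$. The cosets $\Gamma A\subset\mathcal X_a$ correspond to
the sublattices $\Z^nAX$ of index $a$ in $\Z^nX$. Each sublattice of
index $q$ in $\Lambda_X$ occurs as $\Lambda_{AX}$ for exactly
$\prod_{p\mid a'}(p^n-1)/(p-1)$ cosets. Applying Lemma \ref{l:real} to
each coset, and then \eqref{e:hecke}, we get
$$\sum_{A}f(AX)\ll\lambda(T)\,a^{n-1}d_n(q)
\prod_{p\mid a'}\Bigl(1-\frac1p\Bigr)^{-1}f(X).$$

Next fix $Y$. The cosets $A\Gamma\subset\mathcal X_a$ for which
$X=A^{-1}Y$ is integral correspond to the lattices $\Z^nX\subseteq\Z^n$
containing $\Z^nY$ with index $a$. Such a lattice agrees with $\Z^nY$
at the primes not dividing $a$. It agrees with $\Z^n$ at the primes
dividing $a'$, because $(a',b)=1$. It is therefore determined by
$\Lambda_X$, which contains $\Lambda_Y$ with index $q$. By Lemma
\ref{l:real} with the lower sign, and \eqref{e:hecke},
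$$\sum_{A:\ A^{-1}Y\in\mathcal X_b}f(A^{-1}Y)\ll\lambda(T)\,d_n(q)f(Y).$$
This proves \eqref{e:norm}.

Now let $\mathbf 1$ be the point mass at the identity matrix, so that
$$N(\bc)=\langle\mathcal A_{a_k}\cdots\mathcal A_{a_1}\mathbf 1,\,
\mathcal A_{b_k}\cdots\mathcal A_{b_1}\mathbf 1\rangle.$$
Write $c_e=c'_eq_e$, where $c'_e$ is the product of the primes
$p\mid c_e$ with $p^2\nmid D$. Then $c_e'$ is coprime to $q_e$ and to
the other determinants on the same side of the equation, so
\eqref{e:norm} applies to each of the $2k$ operators. With
$\xi=\log\bc-\ell$ it gives
$N(\bc)\ll D^{n-1}w_2(\bc)\prod_e\lambda(T_e)$, where
$$w_2(\bc)=\prod_{p\,\|\,D}\Bigl(1-\frac1p\Bigr)^{-1}\prod_e d_n(q_e).$$
This function is admissible. Since $D^n=H^{kn^2}e^{ns(\xi)}$, the
result follows from \eqref{e:decay}.
\end{proof}

\subsection{Equidistribution}

For $\ell'>0$ define the expected number of solutions
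\begin{equation}\label{e:M}
\begin{split}
M_{\ell'}(\bc)&=Z_n^{1-2k}\,|\cP(\bc)|\,I(\log\bc-\ell')\\
&=Z_n^{1-2k}\,e^{kn\ell'}\,\frac{w_1(\bc)}{D}\,\phi(\log\bc-\ell').
\end{split}
\end{equation}

\begin{proposition}\label{p:equi}
There is a constant $C_0=C_0(n,k)$ such that, for large $H$ and every
$\ell^{C_0}$-generic $\bc$,
$$\bigl(1-O(1/\ell)\bigr)M_{\ell-1/\ell}(\bc)\leq N(\bc)\leq
\bigl(1+O(1/\ell)\bigr)M_{\ell+1/\ell}(\bc).$$
\end{proposition}

Let $\mathbb A$ be the ring of ad\`eles of $\Q$, and let
$\mathcal Y=\SL_n(\Q)\backslash\SL_n(\mathbb A)$ with its invariant
probability measure. The group $\SL_n(\Q_p)$ acts on $L^2(\mathcal Y)$
by right translation. We need the following uniform spectral gap. It is
a weak form of the bounds for matrix coefficients due to Oh \cite{Oh}
for $n\geq3$, and coming from Gelbart and Jacquet \cite{GJ} for $n=2$;
see \cite{COU}, \cite[\S3]{GMO} and \cite[\S4]{EMMV}.

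\begin{utheorem}[Uniform spectral gap]
There are $C>0$ and $0<\delta\leq\frac12$, depending only on $n$, with
the following property. Let $p$ be a prime, and let
$F\in L^2(\mathcal Y)$ have mean zero and be fixed by $\SL_n(\Z_p)$.
Then
$$|\langle gF,F\rangle|\leq Cp^{-2\delta}\|F\|_2^2\qquad
\text{for all }g\in\SL_n(\Q_p)\setminus\SL_n(\Z_p).$$
\end{utheorem}

Nothing is assumed about $F$ at the places other than $p$, and this
will be essential.

\begin{lemma}\label{l:angle}
Let $K=\SL_n(\Z_p)$, and let $K'$ be the stabilizer in $\SL_n(\Q_p)$ of
a sublattice of index $p$ in $\Z_p^n$. If the real functions
$F,F'\in L^2(\mathcal Y)$ are fixed by $K$ and $K'$ respectively, then
$$\int FF'=\int F\int F'+O\bigl(p^{-\delta}\|F\|_2\|F'\|_2\bigr).$$
\end{lemma}

\begin{proof}
We may assume that $F$ has mean zero. The group $K'$ acts transitively
on the lattices which contain the given sublattice with index $p$, and
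so $[K':K\cap K']>p$. Let $\Pi$ be the orthogonal projection onto the
$K'$-fixed vectors. Integrating against Haar probability measure on
$K'$, we have
$$\|\Pi F\|_2^2=\int_{K'}\langle gF,F\rangle\,dg
\leq(p^{-1}+Cp^{-2\delta})\|F\|_2^2.$$
It remains to note that $\langle F,F'\rangle=\langle\Pi F,F'\rangle$.
\end{proof}

The next lemma says that the $2k$ lattices are jointly equidistributed.
General theorems on multiple mixing for ad\`ele groups are proved in
\cite{GTT} and \cite{BEG}. In our situation the $k^2$ large primes
allow a direct argument.

\begin{lemma}\label{l:joint}
Let $\bc$ be $P$-generic. For each vertex $v$ let $\psi_v$ be a
measurable function on $\Gamma\backslash G$ with
$0\leq\psi_v\leq\Theta$ and $\int_{\Gamma\backslash G}\psi_v=1$. Then
$$\int_{\Gamma\backslash G}\sum_{(L_v)\in\cP(\bc)}
\prod_v\psi_v([L_vy])\,dy
=Z_n^{1-2k}|\cP(\bc)|\bigl(1+O(\Theta^{2k}P^{-\delta})\bigr).$$
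\end{lemma}

\begin{proof}
The integrand is well defined because $\Gamma$ permutes $\cP(\bc)$. For
a lattice $L\subset\Q^n$ and $z=(z_\infty,z_f)\in\SL_n(\mathbb A)$, put
$$L(z)=\bigl(\Q^n\cap(L\otimes\widehat\Z)z_f^{-1}\bigr)z_\infty.$$
This lattice in $\R^n$ depends only on the class of $z$ in
$\mathcal Y$. For $(L_v)\in\cP(\bc)$ put $\Psi_v(z)=\psi_v([L_v(z)])$.
By strong approximation,
$\mathcal Y=\Gamma\backslash(G\times\SL_n(\widehat\Z))$. Since
$\SL_n(\widehat\Z)$ also permutes $\cP(\bc)$, the integral in the lemma
equals
\begin{equation}\label{e:adelic}
Z_n\sum_{(L_v)\in\cP(\bc)}\int_{\mathcal Y}\prod_v\Psi_v.
\end{equation}
The map $z\mapsto[L_v(z)]$ is $G$-equivariant, so it carries the
measure on $\mathcal Y$ to the invariant probability measure on
$\Gamma\backslash G$. Thus $\int\Psi_v=1/Z_n$. Moreover $\Psi_v$ is
fixed by the stabilizer of $L_v\otimes\Z_p$ in $\SL_n(\Q_p)$.

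Fix $(L_v)$, and let $p>P$ be a prime of type $(i,j)$. On the arc
consisting of the vertices $v_r$ with $r<i$ and $v'_r$ with $r<j$, we
have $L_v\otimes\Z_p=\Z_p^n$. On the complementary arc we have
$L_v\otimes\Z_p=L_{v_k}\otimes\Z_p$, which has index $p$ in $\Z_p^n$.
Any two distinct vertices lie on opposite arcs for some type. Indeed,
if their subscripts are $r<r'$ we take $(i,j)=(r',r')$, and for $v_r$
and $v'_r$ with $0<r<k$ we take $(i,j)=(r,r+1)$.

Consequently any set $S$ of at least two vertices is split by one of
these primes into nonempty parts $S'$ and $S''$, and Lemma
\ref{l:angle} gives
$$\int\prod_{v\in S}\Psi_v=\int\prod_{v\in S'}\Psi_v
\int\prod_{v\in S''}\Psi_v+O(\Theta^{|S|}P^{-\delta}).$$
By induction on $|S|$ the left side is
$Z_n^{-|S|}+O(\Theta^{|S|}P^{-\delta})$. We insert the case $|S|=2k$ in
\eqref{e:adelic}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:equi}]
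We smooth and unfold, following Duke, Rudnick and Sarnak \cite{DRS} and
Eskin and McMullen \cite{EM}. Let $U$ be the set of $h\in G$ with
$\|h^{\pm1}-1\|\leq\epsilon_0/\ell$. If $\epsilon_0=\epsilon_0(n)$ is
small enough, then $UU^{-1}\cap\Gamma=\{1\}$ and
\begin{equation}\label{e:stable}
e^{-1/(n\ell)}\|x\|\leq\|h^{-1}xh'\|\leq e^{1/(n\ell)}\|x\|
\qquad(h,h'\in U,\ x\in G).
\end{equation}
Let $\theta=1_U/\vol(U)$, and for $g\in G$ put
$\psi_g(\Gamma y)=\sum_{\gamma\in\Gamma}\theta(\gamma yg^{-1})$. Then
$\psi_g$ has integral $1$, and $\psi_g\leq1/\vol(U)\ll\ell^{n^2}$.

For $\mathbf g=(g_v)$ with $g_o=1$, let $J(\mathbf g)$ be the integral
in Lemma \ref{l:joint} with $\psi_v=\psi_{g_v}$. Taking
$C_0=(2kn^2+1)/\delta$, we have
\begin{equation}\label{e:J}
J(\mathbf g)=Z_n^{1-2k}|\cP(\bc)|\bigl(1+O(1/\ell)\bigr)
\end{equation}
uniformly in $\mathbf g$. On the other hand, unfolding the factor at
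the vertex $o$ gives
$$J(\mathbf g)=\sum_{(L_v)}\sum_{\mathbf x}\int_G
\prod_v\theta(x_vyg_v^{-1})\,dy,$$
with the same sums as in \eqref{e:N}. We multiply by
$\Phi_{\xi'}(\mathbf g)$, where $\xi'\in\cV$, integrate over
$\mathbf g$, and substitute $h_v=x_vyg_v^{-1}$; in particular $h_o=y$.
Since $g_v=h_v^{-1}x_vy$, the right invariance of $\Phi_{\xi'}$ yields
$$\int\Phi_{\xi'}J\,d\mathbf g=\sum_{(L_v)}\sum_{\mathbf x}
\int_{G^{2k}}\Phi_{\xi'}\bigl((h_v^{-1}x_v)_v\bigr)
\prod_v\theta(h_v)\,dh_v.$$
Let $\xi=\log\bc-\ell$. By \eqref{e:stable} and \eqref{e:N}, the right
side is at most $N(\bc)$ for $\xi'=\xi+1/\ell$, and at least $N(\bc)$
for $\xi'=\xi-1/\ell$. The left side is evaluated by \eqref{e:J}.
\end{proof}

\subsection{The main term}

Take $P=\ell^{C_0}$. By Propositions \ref{p:sum}(a) and \ref{p:upper},
the $\bc$ which are not $P$-generic contribute
$O(H^{kn^2}\ell^{\kappa-1}\log\ell)$ to each of the sums $\sum N(\bc)$
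and $\sum M_{\ell\pm1/\ell}(\bc)$. To the remaining $\bc$ we apply
Proposition \ref{p:equi}. The sums of $M_{\ell\pm1/\ell}(\bc)$ over all
of $\cD$ are given by \eqref{e:M} and Proposition \ref{p:sum}(b). Since
$e^{kn\ell}=H^{kn^2}$, we conclude that
\begin{equation}\label{e:final}
\frac{1}{H^{kn^2}}\sum_{\bc}N(\bc)
=Z_n^{1-2k}\,\mathfrak S(w_1)\,\beta_k\,\ell^\kappa\int_\cV\phi
+O(\ell^{\kappa-1}\log\ell).
\end{equation}

It remains to identify the constants. An element of $\cP(\bc)$ is a
pair of chains with the same last term, so
$$\sum_{D(\bc)=p^j}|\cP(\bc)|=\sum_{[\Z^n:L]=p^j}d_k(L)^2.$$
Hence $Z_n^{1-2k}\mathfrak S(w_1)=\alpha_{n,k}$. By \eqref{e:g} the
Euler product converges absolutely, and its factors are positive.

Passing to partial products in \eqref{e:sigma} gives
$$\sigma_{n,k}=\int|\det X_{v_k}|^n\prod_{v\neq o}
\frac{dX_v}{|\det X_v|^n},$$
the integral being over invertible real matrices with $X_o=1$ and
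$\|X_{e^+}X_{e^-}^{-1}\|\leq1$ for all $e$. As in \eqref{e:signs}, this
is $2^{2k-1}$ times the part where all determinants are positive. There
we write $X_v=\exp(t_v/n)g_v$ and use \eqref{e:haar}. The substitution
$\xi_e=t_{e^+}-t_{e^-}$ maps $(t_v)_{v\neq o}$ onto $\cV$ with Jacobian
$1$, and $t_{v_k}=s(\xi)$. Therefore
$$\sigma_{n,k}=2^{2k-1}\int_\cV\phi(\xi)\,d\xi.$$
This is finite by Proposition \ref{p:upper}(a), and positive because
$\rho\neq0$. Theorem \ref{t:main} now follows from \eqref{e:signs} and
\eqref{e:final}. \qed

\section{Generalizations}\label{s:gen}

We now allow singular matrices and prove Theorem \ref{t:sing}. For a
subspace $V\subseteq\Q^m$, let $\hgt V$ be the covolume of $V\cap\Z^m$
in its real span, with $\hgt 0=1$. We use the following standard facts.
First, $\hgt V^\perp=\hgt V$. Second, if $V$ has dimension $r$ and is
spanned by integer vectors with entries at most $H$ in absolute value,
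then $\hgt V\ll H^r$ and $V$ contains $O(H^r/\hgt V)$ such vectors.
Third, for $r,s\geq0$ with $r+s\leq m$,
\begin{equation}\label{e:flag}
\sum_{\substack{V\perp W\\ \dim V=r,\ \dim W=s}}
(\hgt V)^{s-m-\epsilon}(\hgt W)^{r-m-\epsilon}<\infty.
\end{equation}
This is the convergence of the height zeta function of the variety of
flags $V\subseteq W^\perp$, which is an Eisenstein series \cite{FMT}.
When $rs=0$ or $r+s=m$ it follows from Schmidt \cite{Sc}.

Summing over the row space, we see that $\cM(H)$ contains
$O(H^{nr+\epsilon})$ matrices of rank $r$; the precise asymptotics are
due to Katznelson \cite{Ka}. Hence the number of tuples in $\cM(H)^j$
whose coranks add up to at least $t$ is
\begin{equation}\label{e:corank}
O(H^{jn^2-nt+\epsilon}).
\end{equation}
We recall that the corank of a product is at most the sum of the
coranks of the factors.

\begin{lemma}\label{l:two}
We have $E_2(H)\ll H^{2n^2+\epsilon}$.
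\end{lemma}

\begin{proof}
The equation $A_1A_2=B_1B_2$ says that the row space $V$ of
$(A_1,-B_1)$ is orthogonal in $\Q^{2n}$ to the column space $W$ of
$\binom{A_2}{B_2}$. The solutions for which these spaces have
dimensions $r,s\leq n$ number
$$\ll\sum_{V\perp W}\Bigl(\frac{H^r}{\hgt V}\Bigr)^n
\Bigl(\frac{H^s}{\hgt W}\Bigr)^n,$$
the sum being over pairs for which both fractions are $\gg1$. We may
therefore raise the two exponents to $2n-s+\epsilon$ and
$2n-r+\epsilon$ and apply \eqref{e:flag}. Finally
$$r(2n-s)+s(2n-r)=2n^2-2(n-r)(n-s)\leq2n^2.\qedhere$$
\end{proof}

Together with the diagonal solutions, this gives the first assertion of
Theorem \ref{t:sing}. Let $d'_{k,H}(C)$ count those factorizations
$C=A_1\cdots A_k$ in $\cM(H)$ in which both $A_1$ and $A_k$ are
singular.

\begin{lemma}\label{l:ends}
For $k\geq3$ we have
$$E_k(H)\ll H^{2(k-1)n^2+\epsilon},\qquad
\sum_C d'_{k,H}(C)^2\ll H^{2(k-1)n^2-2+\epsilon}.$$
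\end{lemma}

\begin{proof}
Let $\mathcal S\subseteq\cM(H)$, let $X$ be an integer matrix of rank
$s$, and let $F_X(C)$ be the number of
$(A_1,A_2)\in\mathcal S\times\cM(H)$ with $A_1A_2X=C$. Then
$\|F_X\|_2^2$ counts the solutions of $A_1A_2X=B_1B_2X$.

Choose $s$ independent rows of $X$. Fix $A_1$, $B_1$, and those columns
of $A_2$ and $B_2$ which multiply the other rows of $X$. In each of the
$s$ remaining columns, two solutions differ by a pair of integer
vectors $(x,y)$ with $A_1x=B_1y$ and entries at most $2H$ in absolute
value. Let $R(A_1,B_1)$ be the number of such pairs. Since
$\sum R(A_1,B_1)^n\leq E_2(2H)$, H\"older's inequality and Lemma
\ref{l:two} give
$$\|F_X\|_2^2\ll H^{2n(n-s)}\sum_{A_1,B_1\in\mathcal S}R(A_1,B_1)^s
\ll H^{2n^2+\epsilon}|\mathcal S|^{2(1-s/n)}.$$
We take $X=A_3\cdots A_k$ and use the triangle inequality. By
\eqref{e:corank}, the tuples for which $X$ has rank $s$ contribute
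$$\sum\|F_X\|_2\ll H^{(k-1)n^2+\epsilon}
\bigl(|\mathcal S|/H^{n^2}\bigr)^{1-s/n}.$$
The choice $\mathcal S=\cM(H)$ gives the first bound. For the second,
let $\mathcal S$ consist of the singular matrices, so that
$|\mathcal S|\ll H^{n^2-n+\epsilon}$, and note that $s\leq n-1$ when
$A_k$ is singular.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sing} for $k\geq3$]
Let $C\neq0$ be an integer matrix with $\|C\|\ll H^k$. We claim that
$A^{-1}C$ is integral for only $O(H^{n^2-1+\epsilon})$ nonsingular
$A\in\cM(H)$. Let $y$ be a nonzero column of $C$. Some coordinate of
$A^{-1}y$, say the $j$-th, is a nonzero integer. By Cramer's rule it
equals $\Delta/\det A$, where $\Delta$ does not depend on the $j$-th
column of $A$. Fix $j$ and the other columns. Then $\det A$ is one of
the $O(H^\epsilon)$ divisors of $\Delta\neq0$, and each value leaves
$O(H^{n-1})$ choices for the $j$-th column. This proves the claim.

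By the claim and Cauchy's inequality,
\begin{align*}
\sum_{C\neq0}\Bigl(\sum_{\det A_1\neq0}d_{k-1,H}(A_1^{-1}C)\Bigr)^2
&\ll H^{2n^2-1+\epsilon}E_{k-1}(H)\\
&\ll H^{2(k-1)n^2-1+\epsilon},
\end{align*}
where $A_1\in\cM(H)$, the function $d_{k-1,H}$ vanishes on nonintegral
matrices, and we have used Lemmas \ref{l:two} and \ref{l:ends}. By
transposition the same bound holds for the factorizations with
$\det A_k\neq0$. The remaining factorizations are covered by Lemma
\ref{l:ends}. Thus
$$E_k(H)=d_{k,H}(0)^2+O\bigl(H^{2(k-1)n^2-1+\epsilon}\bigr).$$

It remains to evaluate $d_{k,H}(0)$. A tuple with product zero contains
a minimal block of consecutive factors with product zero. If this block
has length $j\geq3$, its first and last factors are singular. By Lemma
\ref{l:ends}, such tuples number
$$\ll H^{(k-j)n^2}d'_{j,H}(0)\ll H^{(k-1)n^2-1+\epsilon}.$$
By \eqref{e:corank} we may also discard the tuples whose coranks add up
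to more than $n$. What is left falls into disjoint classes of two
kinds. Either $A_i=0$ for one index $i$, or
$\ker A_i=\operatorname{im}A_{i+1}=V$ for one index $i$ and one
subspace $V\subset\Q^n$ with $0<\dim V<n$. In both cases all the other
factors are nonsingular.

Let $\mu(V)$ be the volume of the section of $[-1,1]^n$ by the real
span of $V$. In the second case the rows of $A_i$ span $V^\perp$ and
the columns of $A_{i+1}$ span $V$. For fixed $V$ the number of such
pairs is asymptotic to
$H^{n^2}\bigl(\mu(V)\mu(V^\perp)\bigr)^n(\hgt V)^{-2n}$. Uniformly in
$V$ it is $O(H^{n^2}(\hgt V)^{-2n})$, which is summable by
\eqref{e:flag}. Dominated convergence now gives
$d_{k,H}(0)\sim z_{n,k}H^{(k-1)n^2}$, with
\begin{equation}\label{e:z}
z_{n,k}=k\,2^{(k-1)n^2}+(k-1)\,2^{(k-2)n^2}
\sum_{0<\dim V<n}\frac{\bigl(\mu(V)\mu(V^\perp)\bigr)^n}{(\hgt V)^{2n}}.
\end{equation}
This completes the proof.
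\end{proof}

The asymptotic formula for $d_{k,H}(0)$ extends to any number of
factors the result for $k=2$ in \cite{BKOSW}. We end with two
consequences of section \ref{s:proof} for the other quantities
considered in \cite{Af}.

First, uniformly over nonsingular $C$,
$$d_{k,H}(C)\ll H^{kn(n-1)/2+\epsilon}.$$
Indeed, after changing signs as in \eqref{e:signs} we may assume that
all determinants are positive. There are $O(H^\epsilon)$ choices for
$a_1,\dots,a_k$, and each contributes at most
$\|\mathcal A_{a_k}\cdots\mathcal A_{a_1}\mathbf 1\|_2$, to which
\eqref{e:norm} applies with $a'=1$. The exponent in \cite{Af} is
$(k-1)n(n-1)$, which is larger for $k\geq3$.

Second, by Theorem \ref{t:main} and Cauchy's inequality, the number of
distinct products of $k$ matrices from $\cM(H)$ is
$\gg H^{kn^2}(\log H)^{-(k-1)^2}$. The lower bound in \cite{Af} is
$H^{n^2+(k-1)n-\epsilon}$, and the trivial upper bound is
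$O(H^{kn^2})$.

\begin{thebibliography}{99}

\bibitem{Af} M. Afifurrahman, \emph{Some counting questions for matrix
products}, Bull. Aust. Math. Soc. 110 (2024); arXiv:2306.04885.

\bibitem{ACZ} A. Ayyad, T. Cochrane and Z. Zheng, \emph{The congruence
$x_1x_2\equiv x_3x_4 \pmod p$, the equation $x_1x_2=x_3x_4$, and mean
values of character sums}, J. Number Theory 59 (1996), 398--413.

\bibitem{BEG} M. Bj\"orklund, M. Einsiedler and A. Gorodnik,
\emph{Quantitative multiple mixing}, J. Eur. Math. Soc. 22 (2020),
1475--1529.

\bibitem{BKOSW} T. Browning, N. P. Kalinin, A. Ostafe, D. Schindler and
L. Wurzinger, \emph{The divisor function for matrices},
arXiv:2608.25078.

\bibitem{COU} L. Clozel, H. Oh and E. Ullmo, \emph{Hecke operators and
equidistribution of Hecke points}, Invent. Math. 144 (2001), 327--351.

\bibitem{CG} B. Conrey and A. Gamburd, \emph{Pseudomoments of the
Riemann zeta-function and pseudomagic squares}, J. Number Theory 117
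(2006), 263--278.

\bibitem{DRS} W. Duke, Z. Rudnick and P. Sarnak, \emph{Density of
integer points on affine homogeneous varieties}, Duke Math. J. 71
(1993), 143--179.

\bibitem{EMMV} M. Einsiedler, G. Margulis, A. Mohammadi and
A. Venkatesh, \emph{Effective equidistribution and property $(\tau)$},
J. Amer. Math. Soc. 33 (2020), 223--289.

\bibitem{EM} A. Eskin and C. McMullen, \emph{Mixing, counting, and
equidistribution in Lie groups}, Duke Math. J. 71 (1993), 181--209.

\bibitem{FMT} J. Franke, Yu. I. Manin and Yu. Tschinkel, \emph{Rational
points of bounded height on Fano varieties}, Invent. Math. 95 (1989),
421--435.

\bibitem{GJ} S. Gelbart and H. Jacquet, \emph{A relation between
automorphic representations of $\mathrm{GL}(2)$ and $\mathrm{GL}(3)$},
Ann. Sci. \'Ec. Norm. Sup\'er. 11 (1978), 471--542.

\bibitem{GMO} A. Gorodnik, F. Maucourant and H. Oh, \emph{Manin's and
Peyre's conjectures on rational points and adelic mixing}, Ann. Sci.
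\'Ec. Norm. Sup\'er. 41 (2008); arXiv:math/0601127.

\bibitem{GTT} A. Gorodnik, R. Takloo-Bighash and Yu. Tschinkel,
\emph{Multiple mixing for adele groups and rational points}, Eur. J.
Math. 1 (2015), 441--461.

\bibitem{GS} A. Granville and K. Soundararajan, \emph{Large character
sums}, J. Amer. Math. Soc. 14 (2001), 365--397.

\bibitem{HNR} A. J. Harper, A. Nikeghbali and M. Radziwi{\l}{\l},
\emph{A note on Helson's conjecture on moments of random multiplicative
functions}, in Analytic Number Theory, Springer, 2015, 145--169.

\bibitem{HL} W. Heap and S. Lindqvist, \emph{Moments of random
multiplicative functions and truncated characteristic polynomials},
Q. J. Math. 67 (2016), 683--714.

\bibitem{He} C. Herz, \emph{Sur le ph\'enom\`ene de Kunze--Stein},
C. R. Acad. Sci. Paris S\'er. A 271 (1970), 491--493.

\bibitem{Ka} Y. R. Katznelson, \emph{Integral matrices of fixed rank},
Proc. Amer. Math. Soc. 120 (1994), 667--675.

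\bibitem{Oh} H. Oh, \emph{Uniform pointwise bounds for matrix
coefficients of unitary representations and applications to Kazhdan
constants}, Duke Math. J. 113 (2002), 133--192.

\bibitem{Sc} W. M. Schmidt, \emph{Asymptotic formulae for point
lattices of bounded determinant and subspaces of bounded height}, Duke
Math. J. 35 (1968), 327--339.

\bibitem{Si} C. L. Siegel, \emph{A mean value theorem in geometry of
numbers}, Ann. of Math. 46 (1945), 340--347.

\bibitem{St} R. P. Stanley, \emph{Linear homogeneous Diophantine
equations and magic labelings of graphs}, Duke Math. J. 40 (1973),
607--632.

\bibitem{VW} R. C. Vaughan and T. D. Wooley, \emph{On a certain nonary
cubic form and related equations}, Duke Math. J. 80 (1995), 669--735.

\end{thebibliography}

\end{document}
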